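# A short proof of Bramson's asymptotics for the KPP equation by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove convergence to a travelling wave, with the front position up to $o(1)$, for the KPP equation with initial tails $x^{k+1}e^{-\lambda_*x}$ or $x^\nu e^{-\lambda x}$, for all real $k$ and $\nu$. At the critical decay rate, the proof uses one inequality twice. That inequality is the odd part of Duhamel's formula about a freely chosen point. The same argument covers all $k$, as well as localized data, and it needs no monotonicity assumption on $f(s)/s$.

## 1. Introduction

Consider
$$u_t=u_{xx}+f(u)\quad(t>0,\ x\in\mathbb R),\qquad u(0,\cdot)=u_0,\tag{1}$$
where $u_0:\mathbb R\to[0,1]$ is measurable and not almost everywhere zero, and
$$f\in C^2([0,1]),\qquad f(0)=f(1)=0,\qquad 0<f(s)\le f'(0)s\quad(0<s<1).$$

We normalize $f'(0)=1$. In general, put $\lambda_*=\sqrt{f'(0)}$ and $u(t,x)=\tilde u(\lambda_*^2t,\lambda_*x)$. A front position $\tilde X(t)$ for the normalized solution $\tilde u$ gives the position $\lambda_*^{-1}\tilde X(\lambda_*^2t)$ for $u$.

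Fix $\lambda\in(0,1]$ and put $c=\lambda+1/\lambda$ and $\mu=c-2\lambda$. It is classical [KPP, AW, U] that there is a strictly decreasing solution of $U''+cU'+f(U)=0$ with $U(-\infty)=1$ and, as $x\to+\infty$,
$$U(x)\sim xe^{-x}\quad(\lambda=1),\qquad\qquad U(x)\sim e^{-\lambda x}\quad(\lambda<1).\tag{2}$$

### Results

Write $K_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and $v_0(x)=e^{\lambda x}u_0(x)$.

**Theorem 1.** *Assume that $v_0(x)\le C(1+|x|)^N$ for some $C,N>0$. Then*
$$\lim_{t\to\infty}\ \sup_{x\ge0}\,\bigl|u(t,x)-U(x-X(t))\bigr|=0\tag{3}$$
*in each of the following cases.*

*(a) $\lambda=1$ and $X(t)=2t+\log(\kappa A(t))$, where*
$$A(t)=\frac{B(t)}{\sqrt{4\pi}\,t^{3/2}},\qquad B(t)=1+\int_0^\infty y\,e^{-y^2/4t}\,v_0(y)\,dy.$$
*Here $\kappa>0$ is a constant depending on $u_0$ and $f$, and $\kappa=1$ if $\int_0^\infty yv_0(y)\,dy=\infty$.*

*(b) $\lambda<1$, $v_0(x)\ge x^{-N}$ for large $x$, and $X(t)=ct+\lambda^{-1}\log A(t)$, where $A(t)=(K_t*v_0)(\mu t)$.*

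Consider in particular the following tails, with $0<a_1\le a_2$ and $x$ large:
$$a_1x^{k+1}e^{-x}\le u_0(x)\le a_2x^{k+1}e^{-x}\qquad(\lambda=1),\tag{H1}$$
$$a_1x^{\nu}e^{-\lambda x}\le u_0(x)\le a_2x^{\nu}e^{-\lambda x}\qquad(\lambda<1).\tag{H2}$$

**Corollary 2.** *The convergence (3) holds with the following positions, for some function $a(t)\in[a_1,a_2]$ or some constant $\sigma_\infty$.*

| Initial data | $X(t)$ |
|---|---|
| (H1), $k>-3$ | $2t+\frac k2\log t+\log\bigl(2^{k+1}\pi^{-1/2}\,\Gamma(\frac{k+3}2)\,a(t)\bigr)$ |
| (H1), $k=-3$ | $2t-\frac32\log t+\log\log t+\log\frac{a(t)}{4\sqrt\pi}$ |
| $u_0=O(x^{k+1}e^{-x})$ at $+\infty$, $k<-3$ | $2t-\frac32\log t+\sigma_\infty$ |
| (H2), $\nu\in\mathbb R$ | $ct+\frac\nu\lambda\log t+\frac1\lambda\log\bigl(\mu^\nu a(t)\bigr)$ |

*The last term is always bounded, and it is constant when $a_1=a_2$. For $\theta\in(0,1)$, the level position $X_\theta(t)=\sup\{x:u(t,x)\ge\theta\}$ equals $X(t)+U^{-1}(\theta)+o(1)$. If $t_n\to\infty$, $x_n\ge0$ and $u(t_n,x_n)=\theta$, then*
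$$u(t_n+t,x_n+x)\to U\bigl(x-ct+U^{-1}(\theta)\bigr)\quad\text{locally uniformly in }\mathbb R^2.$$

Corollary 2 contains all the main results of Zhang [Z]: Theorems 1.1–1.5 and Propositions 1.1–1.2.

### Previous work

These asymptotics, and the description of the front position by linear integrals of the data, are due to Bramson [B]. His memoir assumes $f'\le f'(0)$ and uses the Feynman–Kac formula with Brownian bridge estimates. It also treats data that we do not consider. Early analytic work is due to Uchiyama [U] and Lau [La].

For localized data, Hamel, Nolen, Roquejoffre and Ryzhik [HNRR] gave a short PDE proof of the position up to $O(1)$, using a Dirichlet problem with a logarithmically moving boundary. Nolen, Roquejoffre and Ryzhik [NRR] reached $o(1)$ for compact perturbations of a step, using self-similar variables and a matching argument.

Alfaro, Giletti and Xiao [AGX] obtained the position up to $O(1)$ for (H1) with $k\ge-3$ and $f(u)=u(1-u)$. Zhang [Z] gave the first PDE proof of the $o(1)$ results for (H1) and (H2), assuming that $f(s)/s$ is nonincreasing. That proof constructs several families of barriers with cosine corrections, according to the tail and the range of $k$.

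### What is new

The contribution is the proof. For $\lambda=1$, the function $v=e^xu(t,x+2t)$ solves the heat equation with a sink. We take the odd part of Duhamel's formula about a point $m$. The sink to the left of $m$ contributes at most $e^m$, because $u\le1$, and the sink to the right has a sign. This is Lemma 5.

Taking $m=-t^{1/10}$ gives an upper bound that loses a small power of $t$. The loss is harmless, since $t^{-3/2}$ is integrable with room to spare, and the bound already determines the front position. Taking $m$ at that position then gives the sharp tail.

The proof has no moving boundary, self-similar variables, corrected barriers or path estimates, and it does not start from a known $O(1)$ result. The exponent $k$ appears only when an explicit integral is evaluated at the end. Compared with [Z], we also remove the monotonicity assumption and locate the front up to $o(1)$ when $a_1\ne a_2$.

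Several ideas are borrowed.

- The role of the Dirichlet heat kernel, the half-line lower bound in Step 3 below, and the passage to entire solutions come from [HNRR].
- Reading the shift from the slope of $v$ follows [NRR].
- The nonlinearity is kept as a source in an exact identity in [BBD]. Weighted moment balances are used for a lattice upper bound in [H].
- Lemma 3 is a variant of [BH, Theorem 3.5]. We prove it by the sliding method of [BN].
- Section 5 adapts the classical estimate of the nonlinear error by a steeper exponential.

## 2. Standard tools

Besides (2), Duhamel's formula, the maximum principle and interior parabolic estimates, we use two standard facts.

**Hair-trigger effect** [AW]. Every solution of (1) with nontrivial data in $[0,1]$ tends to $1$ locally uniformly as $t\to\infty$.

**Harnack's inequality** [Li]. If $d\ge0$ solves $d_t=d_{xx}+cd_x+V(t,x)d$ on $\mathbb R^2$ with $V$ bounded, then $d(t,x)\ge C^{-1}d(t-1,R)$ for $|x|\le R$. The constant depends only on $R$, $c$ and $\|V\|_\infty$.

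Constants $C$ may change from line to line and do not depend on the time and space variables. Put $g(s)=s-f(s)$, so that $0\le g(s)\le\min(s,Cs^2)$ on $[0,1]$. Throughout, $\ell=t^{1/10}$, and *negligible* means $O(t^{-n})$ for every $n$.

We use one elementary property of the Gaussian.

**(G)** *Let $t\to\infty$, with $s$ bounded and $|z|\le3\ell$. Uniformly for $|y|\le t^{2/3}$,*
$$K_{t+s}(y-z)=(1+o(1))K_t(y).$$
*If either kernel is integrated against a function bounded by a fixed polynomial in $t+|y|$, the region $|y|>t^{2/3}$ contributes a negligible amount.*

Indeed, in the first region the exponents differ by $O(\ell t^{-1/3})$. In the second region both kernels are at most $e^{-y^2/32t}$.

## 3. The tail determines the front

**Lemma 3.** *Let $w:\mathbb R^2\to[0,1]$ solve $w_t=w_{xx}+cw_x+f(w)$. Suppose that, uniformly in $t$, $w\to1$ as $x\to-\infty$ and $w/U\to1$ as $x\to+\infty$. Then $w(t,x)=U(x)$.*

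*Proof.* Let $(w_1,w_2)$ be $(w,U)$ or $(U,w)$. Fix $\sigma_0>0$, and for $\sigma\ge\sigma_0$ put
$$d_\sigma(t,x)=w_2(t,x)-w_1(t,x+\sigma).$$
It suffices to show that $d_{\sigma_0}\ge0$, since we can then let $\sigma_0\to0$.

As $f'(1)\le0$, there is $\delta>0$ with $f'\le\frac12$ on $[1-\delta,1]$. Also, $U$ decreases and $U(x+\sigma_0)/U(x)\to e^{-\lambda\sigma_0}<1$ as $x\to+\infty$. Hence there are $R,\eta>0$ such that, for all $t$ and all $\sigma\ge\sigma_0$,
$$d_\sigma\ge\eta U\quad\text{for }x\ge R,\qquad\qquad w_2\ge1-\delta\quad\text{for }x\le-R.$$

*If $d_\sigma\ge0$ on the strip $|x|\le R$, then $d_\sigma\ge0$ everywhere.* To see this, consider $q=-e^{cx/2}d_\sigma$ on $x\le-R$. We have $|q|\le e^{cx/2}\le1$ and $q(t,-R)\le0$. Where $q>0$, both $w_2(t,x)$ and $w_1(t,x+\sigma)$ lie in $[1-\delta,1]$, so
$$q_t\le q_{xx}+\bigl(\tfrac12-\tfrac{c^2}4\bigr)q\le q_{xx}-\tfrac12q.$$
The maximum principle gives $q(t,x)\le e^{-(t-s)/2}$ for every $s<t$. Thus $q\le0$.

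Let $J$ be the closed set of $\sigma\ge\sigma_0$ for which $d_\sigma\ge0$ everywhere. On the line $x=R$ we have $w_2\ge d_\sigma\ge\eta U(R)$. By Harnack's inequality, $w_2$ has a positive infimum on the strip, and so does $d_\sigma$ for each $\sigma\in J$.

The first of these facts shows that $J$ contains all large $\sigma$, because $w_1(t,x+\sigma)\to0$ uniformly on the strip. The second shows that $J$ is open in $[\sigma_0,\infty)$, because $\partial_xw_1$ is bounded. Hence $J=[\sigma_0,\infty)$. ∎

**Proposition 4.** *The convergence (3) holds if $X$ is continuous and has the following three properties.*

- **(P1)** $X(t+s)-X(t)\to cs$ as $t\to\infty$, locally uniformly in $s$.
- **(P2)** $u(t,X(t)+x)\le Ce^{-3\lambda x/4}$ for all $x$ and all large $t$.
- **(P3)** $\displaystyle\lim_{x\to+\infty}\limsup_{t\to\infty}\Bigl|\frac{u(t,X(t)+x)}{U(x)}-1\Bigr|=0$.

*Proof.* By (P1), $X(t)\to\infty$. By (P3) and the boundedness of $u_x$ for times at least $1$, there are $x_0$, $s_0$ and $\eta>0$ such that
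$$u(s,X(s)+\cdot)\ge\eta\mathbf 1_{[x_0,x_0+\eta]}\qquad(s\ge s_0).$$
Given $\varepsilon>0$, comparison and the hair-trigger effect provide $\tau$ such that $u(t,X(s))\ge1-\varepsilon$ whenever $s_0\le s\le t-\tau$. These points $X(s)$ cover $[X(s_0),X(t-\tau)]$. Using (P1), and the hair-trigger effect on the fixed interval $[0,X(s_0)]$, we obtain
$$u(t,x)\ge1-\varepsilon\qquad\text{for }0\le x\le X(t)-c\tau-1\text{ and }t\text{ large}.\tag{4}$$

Let $t_n\to\infty$. By interior estimates, a subsequence of $u(t_n+t,X(t_n)+ct+x)$ converges locally uniformly to a solution $w$ of the equation in Lemma 3. By (P1), along that subsequence,
$$w(t,x)=\lim_n u\bigl(t_n+t,X(t_n+t)+x\bigr).$$
So (4) and (P3) give the hypotheses of Lemma 3, and $w=U$. Therefore $u(t,X(t)+\cdot)\to U$ locally uniformly. Together with (4) and (P2), this proves (3). ∎

## 4. Proof of Theorem 1(a)

Put
$$v(t,x)=e^xu(t,x+2t),\qquad F(t,x)=e^xg\bigl(u(t,x+2t)\bigr).$$
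Then $v_t=v_{xx}-F$, and for $0\le s<t$,
$$v(t)=K_{t-s}*v(s)-\int_s^tK_{t-r}*F(r)\,dr.\tag{5}$$
Since $u\le1$ and $v(t)\le K_t*v_0$,
$$0\le F\le v\le\min\{e^x,\ C(1+t+|x|)^N\},\qquad F\le Ce^{-x}v^2.\tag{6}$$

The function $B$ is nondecreasing, is at least $1$, and grows at most polynomially. Thus negligible terms are $o(A(t))$, and
$$\log A(t)=O(\log t),\qquad A(r)\le3A(t)\quad(t/2\le r\le t).\tag{7}$$
By (G), $A(t+s)/A(t)\to1$ locally uniformly in $s$. This gives (P1) for any $\kappa>0$.

Define
$$D_t(y)=\frac ytK_t(y),\qquad S_{s,t}(z)=2\,\partial_z\bigl(K_{t-s}*v(s)\bigr)(z)=\int_{\mathbb R}D_{t-s}(y-z)\,v(s,y)\,dy.$$

**Lemma 5 (reflection).** *For $0\le s<t$, $m\in\mathbb R$ and $x\ge0$,*
$$-\int_0^\infty y\sup_{s\le r\le t}F(r,m+y)\,dy\ \le\ v(t,m+x)-\frac12\int_{m-x}^{m+x}S_{s,t}(z)\,dz\ \le\ 2e^m.$$

*Proof.* Let $G_\tau(x,y)=K_\tau(x-y)-K_\tau(x+y)$. It has the sign of $y$, and
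$$\int_0^\infty|G_\tau(x,y)|\,d\tau=\min(x,|y|)\le|y|.$$
This is the Green function of the half-line; the identity follows from $\int_0^\infty(K_\tau(0)-K_\tau(\xi))\,d\tau=|\xi|/2$.

Subtract (5) at $m-x$ from (5) at $m+x$. The middle expression in the lemma equals
$$v(t,m-x)-\int_s^t\!\int_{\mathbb R}G_{t-r}(x,y)\,F(r,m+y)\,dy\,dr.$$
By (6), the first term lies in $[0,e^m]$. The region $y<0$ contributes an amount between $0$ and $\int_{-\infty}^0|y|e^{m+y}dy=e^m$. The region $y>0$ contributes an amount between the stated lower bound and $0$. ∎

### Step 1. A rough upper bound

Let $t$ be large and $|z|\le3\ell$. By (G) and $v_0(y)\le e^y$,
$$|S_{0,t}(z)|\le Ct^{-3/2}\Bigl(1+\int_{\mathbb R}(|y|+\ell)\,e^{-y^2/4t}v_0(y)\,dy\Bigr)\le C\ell A(t).$$
Lemma 5 with $s=0$, $m=-\ell$ and $0\le x\le2\ell$ therefore gives
$$v(t,y)\le C\ell^2A(t)\qquad(|y|\le\ell).$$
It follows that
$$\int_{-\infty}^{\ell}(|y|+\ell)\,v(t,y)\,dy+\int_{\mathbb R}|y|F(t,y)\,dy+\sup_{y\ge0}e^{-y}v(t,y)\ \le\ C\ell^4A(t)\ \le\ Ct^{-11/10}B(t).\tag{8}$$
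Here we used $F\le v$ for $|y|\le\ell$; the contributions of $|y|>\ell$ are negligible by (6). After enlarging $C$, (8) holds for all $t\ge1$.

### Step 2. The slope

We show that there is a constant $\kappa$ such that
$$\frac{S_{t,2t}(z)}{A(2t)}\to\kappa\quad\text{as }t\to\infty,\qquad\text{uniformly for }|z|\le(\log t)^3.\tag{9}$$

Split the integral $S_{t,2t}(z)=\int D_t(y-z)v(t,y)\,dy$ into three parts.

- For $y<\ell$, we have $|D_t(y-z)|\le t^{-3/2}(|y|+\ell)$. This part is $o(A(2t))$ by (8) and (7).
- For $\ell\le y\le t^{2/3}$, (G) and $z=o(\ell)$ give $D_t(y-z)=(1+o(1))D_t(y)>0$.
- The part $y>t^{2/3}$ is negligible by (G) and (6).

Thus, uniformly in $z$,
$$S_{t,2t}(z)=(1+o(1))I(t)+o(A(2t)),\qquad I(t)=\int_\ell^{t^{2/3}}D_t(y)v(t,y)\,dy.\tag{10}$$
Since $I(t)$ does not depend on $z$, it suffices to prove (9) at $z=0$.

Take $s=0$ in (5), convolve with $K_t$, and differentiate at $0$. With $T=2t$, this gives
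$$\sqrt{4\pi}\,T^{3/2}S_{t,T}(0)=\int_{\mathbb R}ye^{-y^2/4T}v_0(y)\,dy-\int_0^{T/2}\!\!\int_{\mathbb R}\frac{y\,e^{-y^2/(4(T-r))}}{(1-r/T)^{3/2}}\,F(r,y)\,dy\,dr.\tag{11}$$
The left side is $B(T)\,S_{t,T}(0)/A(T)$. By (8), and by (6) for $r\le1$,
$$\int_{\mathbb R}|y|F(r,y)\,dy\le C(1+r)^{-11/10}B(T)\qquad(0\le r\le T).$$

Suppose that $B(\infty)=\infty$. The first term on the right of (11) is $B(T)+O(1)$. The second, divided by $B(T)$, tends to $0$ by dominated convergence in $r$. So (9) holds with $\kappa=1$.

Suppose that $B(\infty)<\infty$. Then $|y|F$ is integrable on $(0,\infty)\times\mathbb R$, and dominated convergence gives (9) with
$$\kappa\,B(\infty)=\int_{\mathbb R}yv_0(y)\,dy-\int_0^\infty\!\!\int_{\mathbb R}yF(r,y)\,dy\,dr.$$

### Step 3. The constant is positive

Only the case $B(\infty)<\infty$ needs an argument. By (6) and (8),
$$v_t\ge v_{yy}-Ct^{-11/10}v\qquad(t\ge1,\ y\ge0).$$
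The coefficient is integrable in time, $v(t,0)\ge0$, and $v(1,\cdot)$ has a positive minimum on $[1,2]$. Comparison on the half-line gives
$$v(t,y)\ge C^{-1}\int_1^2G_{t-1}(y,\xi)\,d\xi=C^{-1}\int_1^2K_{t-1}(y-\xi)\bigl(1-e^{-y\xi/(t-1)}\bigr)\,d\xi.$$
For large $t$ and $\sqrt t\le y\le2\sqrt t$, both $v(t,y)$ and $D_t(y)$ are therefore at least $C^{-1}t^{-1}$. Hence $I(t)\ge C^{-1}t^{-3/2}$. Since $A(2t)\le Ct^{-3/2}$, (9) and (10) give $\kappa>0$.

### Step 4. Reflection at the front

Now take $m=m(t)=\log(\kappa A(t))$, so that $X(t)=2t+m$ and $m=O(\log t)$. Apply Lemma 5 with $s=t/2$, use (9), and divide by $e^m$. Uniformly for $0\le x\le(\log t)^2$,
$$-E(t)\le e^xu(t,X(t)+x)-(1+o(1))\,x\le2,\tag{12}$$
where
$$E(t)=e^{-m}\int_0^\infty y\sup_{t/2\le r\le t}F(r,m+y)\,dy.$$

The upper bound in (12) gives (P2) for $0\le x\le(\log t)^2$. For $x\le0$, (P2) follows from $u\le1$. For $x\ge(\log t)^2$, it follows from (6):
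$$e^xu(t,X(t)+x)=e^{-m}v(t,m+x)\le Ct^{3/2}(t+x)^N\le Ce^{x/4}.$$

We now use (P2) to bound $E(t)$. For $t/2\le r\le t$, (7) gives $m(r)\le m+\log3$. So (P2) at time $r$ gives $u(r,2r+m+y)\le Ce^{-3y/4}$, and
$$F(r,m+y)\le Ce^{m+y}\,u(r,2r+m+y)^2\le Ce^{m}e^{-y/2}.$$
Thus $E(t)\le C$. By (12),
$$\limsup_{t\to\infty}\bigl|e^xu(t,X(t)+x)-x\bigr|\le C\qquad(x\ge0),$$
with $C$ independent of $x$. Since $U(x)\sim xe^{-x}$, this gives (P3). Proposition 4 completes the proof. ∎

## 5. Proof of Theorem 1(b)

Let $p(t)=K_t*v_0$. The solution of the linearized equation is
$$h(t,x)=e^t(K_t*u_0)(x)=e^{-\lambda(x-ct)}\,p(t,x-2\lambda t).$$
We have $u\le\min(1,h)$ and $p(t,x)\le C(1+t+|x|)^N$.

For large $t$, the bounds on $v_0$ give $C^{-1}t^{-N}\le A(t)\le Ct^N$. Hence $m=\lambda^{-1}\log A(t)$ is $O(\log t)$. By (G), uniformly for bounded $s$ and $|z|\le\ell$,
$$p(t+s,\mu t+z)=\int_{\mathbb R}K_{t+s}(y-z)\,v_0(\mu t+y)\,dy=(1+o(1))A(t).$$
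Taking $z=\mu s$ gives (P1). Taking $s=0$ gives
$$e^{\lambda x}h(t,X(t)+x)=\frac{p(t,\mu t+m+x)}{A(t)}=1+o(1)\qquad\text{for }0\le x\le(\log t)^2.\tag{13}$$
For $x\ge(\log t)^2$, the same quotient is at most $Ct^N(t+x)^N\le Ce^{\lambda x/4}$. Since $u\le\min(1,h)$, (P2) holds for all $t$ beyond some $t_0$.

Redefine $X(t)=X(t_0)$ for $0\le t\le t_0$. The polynomial bound on $p$ then gives (P2) for all $t\ge0$.

Let $\beta=\min(3\lambda/2,1)\in(\lambda,1]$. By (P2) and $u\le1$,
$$g(u(r,y))\le Ce^{-\beta(y-X(r))}\qquad(r\ge0,\ y\in\mathbb R).$$
Choose $c'$ with $\beta+1/\beta<c'<c$. By (P1), $X(t)-X(r)\ge c'(t-r)-C$ for $0\le r\le t$. Duhamel's formula
$$h(t)-u(t)=\int_0^te^{t-r}K_{t-r}*g(u(r))\,dr$$
now gives
$$0\le(h-u)(t,X(t)+x)\le Ce^{-\beta x}\int_0^te^{(1+\beta^2-\beta c')(t-r)}\,dr\le Ce^{-\beta x}.$$
Since $\beta>\lambda$, this estimate, (13) and (2) give (P3). Proposition 4 completes the proof. ∎

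## 6. Proof of Corollary 2

Changing $X(t)$ by $o(1)$ affects neither (3) nor (P1), so we only have to evaluate $A(t)$.

For (H1) with $k\ge-3$, the substitution $\xi=y^2/4t$ gives
$$\int_1^\infty y^{k+2}e^{-y^2/4t}\,dy\sim\begin{cases}2^{k+2}\,\Gamma\bigl(\frac{k+3}2\bigr)\,t^{(k+3)/2},&k>-3,\\[2pt] \frac12\log t,&k=-3.\end{cases}$$
This tends to infinity. Hence $\kappa=1$, and $B(t)$ equals this integral times $a(t)+o(1)$, for some $a(t)\in[a_1,a_2]$. This gives the first two rows of the table.

In the third row $B(\infty)<\infty$, and $\sigma_\infty=\log\bigl(\kappa B(\infty)/\sqrt{4\pi}\bigr)$.

For (H2), Theorem 1(b) applies with any $N>|\nu|$. By (G), the integral $A(t)=\int K_t(y)v_0(\mu t+y)\,dy$ may be restricted to $|y|\le t^{2/3}$. Hence $A(t)=(a(t)+o(1))(\mu t)^\nu$ with $a(t)\in[a_1,a_2]$, which gives the last row.

Finally, $U$ decreases strictly from $1$ to $0$. So (3) implies
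$$X_\theta(t)-X(t)\to U^{-1}(\theta),\qquad x_n-X(t_n)\to U^{-1}(\theta).$$
Convergence along level sets then follows from (3) and (P1). ∎

**Remark.** The third row holds whenever $\int_0^\infty ye^yu_0(y)\,dy<\infty$, with no pointwise decay assumption. In that case $v(1)\le K_1*v_0$ is bounded and has a finite first moment, so Theorem 1(a) applies from time $1$.
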